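\documentclass{article}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Spaces}{\mathcal{S}}
\newcommand{\tA}{\mathbf{A}}
\newcommand{\tB}{\mathbf{B}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\CatK}{\Cat_{\cK}}
\newcommand{\tCat}{\mathbf{Cat}}
\newcommand{\tCatK}{\tCat_{\cK}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm{L}}}
\newcommand{\Spanoh}{\mathbf{Span}_{1\frac{1}{2}}}
\newcommand{\Spanth}{\mathbf{Span}_{2\frac{1}{2}}}
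\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\tFun}{\mathbf{Fun}}
\DeclareMathOperator{\tEnd}{\mathbf{End}}
\DeclareMathOperator*{\colim}{colim}

\title{Categorical Ambidexterity via Right Adjoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ben-Moshe's theorem that local systems of $\infty$-categories with prescribed colimits form a functor on the $(\infty,3)$-category of iterated spans.
Reversing spans turns Stefanich's universal property into a condition on right Kan extensions.
In that form, the condition reduces to the hypothesis that the prescribed colimits exist and are preserved.
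No case of ambidexterity is needed as an input, and the agreement of limits and colimits over spaces follows from the same computation.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main Results}

All categorical notions below are homotopical: an $n$-category is an $(\infty,n)$-category, and a category is a $1$-category.

Limits and colimits over a space often agree when the terms of the diagram are categories with enough colimits.
Lurie's description of colimits in $\PrL$ shows this for presentable categories and all small spaces \cite[\S5.5.3]{HTT}, and Harpaz proved it for categories with $m$-finite colimits and $m$-finite spaces \cite[Proposition 5.26]{Har}.
Ben-Moshe \cite{BM} found a common generalization, together with a coherent refinement.
The three theorems stated below are his. Our contribution is a simpler proof.

Fix a full subcategory $\cK_0 \subset \Spaces$ of spaces which contains the point and is closed under pullbacks, and a collection $\cK$ of small categories containing $\cK_0$.
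Write $\CatK$ for the category whose objects are categories with $\cK$-indexed colimits and whose morphisms are functors preserving these colimits.

\begin{theorem}[Proposition~\ref{lim-colim}]\label{thm-A}
For $X \in \cK_0$ and $\CC_\bullet\colon X \to \CatK$, we have canonically
\[
	\colim_X \CC_\bullet \simeq \lim_X \CC_\bullet \quad\in\quad \CatK.
\]
The colimit cocone is formed by the left adjoints of the projections from the limit.
\end{theorem}

For the constant diagram on $\CC$, denote the colimit by $\CC[X]$. The limit is the functor category $\CC^X$.
The next statement compares their dependence on $X$. For $\PrL$ it goes back to Carmeli--Cnossen--Ramzi--Yanovski \cite[\S4.1]{CCRY}.

\begin{theorem}[Proposition~\ref{constant}]\label{thm-B}
For $\CC \in \CatK$, the equivalence $\CC[X] \simeq \CC^X$ is natural in $X \in \cK_0$, where maps of spaces act on $\CC^X$ by left Kan extension.
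\end{theorem}

The main theorem concerns the $2$-category $\tCatK$ obtained by allowing all natural transformations, and the $3$-category $\Spanth(\cK_0)$.
The $1$-morphisms of the latter are spans, its $2$-morphisms are spans of spans, and its $3$-morphisms are maps between those.
It receives a functor from $\cK_0^\op$, taking $f\colon X \to Y$ to $Y \gets X = X$.
Let $\tCat_2$ be the $3$-category of (large) $2$-categories.

\begin{theorem}[Theorem~\ref{main-thm}]\label{thm-C}
The functor $\cK_0^\op \to \tCat_2$ given by $X \mapsto \tCatK^X$ and $f \mapsto f^*$ has a unique extension to a $3$-functor
\[
	\tCatK^{(-)}\colon \Spanth(\cK_0) \too \tCat_2.
\]
\end{theorem}

The proof in \cite{BM} verifies Stefanich's universal property of $\Spanth(\cK_0)$ \cite{Ste} for the left Kan extensions $f_!$.
This requires a right adjoint to the counit $f_!f^* \to \Id$, which on fibers is a fold map $\CC[A] \to \CC$.
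Colimits in $\CatK$ are not explicit, so Theorem~\ref{thm-B} is established first, and is then matched coherently with the counits.
These two steps make up most of that paper.

We use the right Kan extensions $f_*$ instead.
The task is then to find a left adjoint to the unit $\Id \to f_*f^*$, which on fibers is a diagonal $\CC \to \CC^A$.
Such an adjoint exists by the definition of $\CatK$.

\begin{remark}
Two general results are imported, both of which are also used in \cite{BM}: Stefanich's universal property (Theorem~\ref{univ}), and the pointwise criterion for adjoints in functor $2$-categories (Theorem~\ref{pointwise}).
We do not use the tensor product or the presentability of $\CatK$, free cocompletions, the density theorem, dualizability, or any comparison between mates and span functoriality.
No result of \cite{BM} is used, and our proofs of Theorems \ref{thm-A} and \ref{thm-B} do not involve span categories.
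\end{remark}

\begin{remark}
Several of the ideas have precedents.
Stefanich points out in \cite[\S1.2]{Ste} that a functor on iterated spans satisfies both the left and the right Beck--Chevalley conditions, and the symmetry of spans which we exploit is well known.
The observation that an adjunction is two-sided once its unit and counit have left adjoints is Lurie's \cite[Remark 3.4.22]{LurTFT}; see also \cite{DSS} and \cite[\S2.1]{HSSS}.
Christ--Dyckerhoff--Walde \cite{CDW} prove, by a calculus of lax matrices, that lax limits and lax colimits agree in $2$-categories with cocomplete hom-categories and cocontinuous composition.
This is a close relative of Theorem~\ref{thm-A}, although it does not address Theorem~\ref{thm-C}.
\end{remark}

\subsection{Sketch of the Proof}

\begin{enumerate}
	\item The $3$-category $\Spanth(\cK_0)$ is unchanged by reversing its $1$- and $2$-morphisms.
	Its universal property can therefore be phrased in terms of the units $\Id \to f_*f^*$ (Proposition~\ref{univ-dual}).
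	\item For $\tCatK^{(-)}$, these units are fiberwise diagonal functors (Lemma~\ref{units}).
	Their left adjoints are the colimit functors, which commute with every morphism of $\CatK$ (Lemma~\ref{diagonal}).
	\item This fact gives both the required adjoints and their Beck--Chevalley condition, proving Theorem~\ref{thm-C}.
	\item Taking left adjoints in the triangle identities of $f^* \dashv f_*$ yields $f_* \dashv f^*$.
	Theorems \ref{thm-A} and \ref{thm-B} follow.
\end{enumerate}

\section{The Proof}

We regard $\tCatK$ as the locally full sub-$2$-category of $\tCat$ with hom-categories $\Fun_\cK(\CC,\DD)$, the categories of functors preserving $\cK$-indexed colimits.
Given a map of spaces $X \to Z$, its fiber at $z$ is denoted $X_z$.
If $X$ and $Z$ lie in $\cK_0$, then so does $X_z = X \times_Z \pt$.

\subsection{Higher Span Categories}

\begin{defn}
A commutative square
\[\begin{tikzcd}
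	A \ar[r,"a"] \ar[d,"v"'] & A' \ar[d,"v'"] \\
	B \ar[r,"b"'] & B'
\end{tikzcd}\]
in a $2$-category is \emph{left adjointable} if $v$ and $v'$ have left adjoints and the Beck--Chevalley map $v'^{\LL} b \to a v^{\LL}$ is invertible.
It is \emph{right adjointable} if $v$ and $v'$ have right adjoints and $a v^{\mathrm{R}} \to v'^{\mathrm{R}} b$ is invertible.
\end{defn}

Let $\cX$ be a category with pullbacks.
We always label a pullback square as
\begin{equation}\label{pb}
\begin{tikzcd}
	P \ar[r,"f'"] \ar[d,"g'"'] & Y \ar[d,"g"] \\
	X \ar[r,"f"'] & Z
\end{tikzcd}
\end{equation}
and write $h\colon P \to Z$ for its diagonal.
The $3$-category $\Spanth(\cX)$ was constructed by Haugseng \cite{Hau}, and is called $3\mathrm{Corr}(\cX)$ in \cite{Ste}.

\begin{thm}[{\cite[Theorem 4.2.6]{Ste}}]\label{univ}
Let $\tB$ be a $3$-category.
Restriction identifies the space of $3$-functors $\Spanth(\cX) \to \tB$ with the space of those functors $G\colon \cX \to \tB$, written $f \mapsto f_!$, which satisfy the following.
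\begin{enumerate}
	\item Each $f_!$ has a right adjoint $f^!$, and $f'_!g'^! \to g^!f_!$ is invertible for each pullback \eqref{pb}.
	\item For each pullback \eqref{pb}, the square of counits
	\[\begin{tikzcd}
		h_!h^! \ar[r] \ar[d] & f_!f^! \ar[d] \\
		g_!g^! \ar[r] & \Id
	\end{tikzcd}\]
	is right adjointable in the $2$-category $\tEnd(G(Z))$.
\end{enumerate}
\end{thm}

The square of counits commutes because a counit of a composite adjunction is the composite of the counits, so that both ways around it are the counit of $h_! \dashv h^!$.

For a $3$-category $\tA$, let $\tA^\circ$ be the result of reversing the $1$-morphisms and the $2$-morphisms, but not the $3$-morphisms.

\begin{lem}\label{symmetry}
There is an equivalence $\Spanth(\cX)^\circ \simeq \Spanth(\cX)$ which, on underlying categories, exchanges the two legs of a span.
\end{lem}

\begin{proof}
The $2$-category of spans $\Spanoh(\cX)$ is presented by a simplicial category whose $n$-simplices are the diagrams $(X_{ij})_{0 \le i \le j \le n}$ in $\cX$, contravariant in the interval $[i,j]$, with $X_{ik} \simeq X_{ij} \times_{X_{jj}} X_{jk}$.
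Morphisms are the maps of diagrams invertible on each $X_{ii}$.
Reindexing by $(i,j) \mapsto (n-j,n-i)$ identifies this simplicial object with its reverse.
We obtain an equivalence
\[
	\rho\colon \Spanoh(\cX)^{1\text{-}\op} \simeq \Spanoh(\cX)
\]
which exchanges legs, is the identity on the space of objects, and is natural in pullback preserving functors.

The $3$-category $\Spanth(\cX)$ arises from $\Spanoh(\cX)$ by applying $\Spanoh(-)$ to each hom-category \cite[\S1.2 and \S4]{Ste}.
Using $\rho$ on the outer occurrence of $\Spanoh$ reverses the $1$-morphisms.
Using it on the inner occurrence reverses the $2$-morphisms, and leaves the underlying category unchanged since $\rho$ is the identity on objects.
The composite is the desired equivalence.
(In Haugseng's model, it is the above reindexing in both simplicial directions.)
\end{proof}

\begin{prop}\label{univ-dual}
Let $\tA$ be a $3$-category.
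Restriction identifies the space of $3$-functors $\Spanth(\cX) \to \tA$ with the space of those functors $F\colon \cX^\op \to \tA$, written $f \mapsto f^*$, which satisfy the following.
\begin{enumerate}
	\item Each $f^*$ has a right adjoint $f_*$, and $f^*g_* \to g'_*f'^*$ is invertible for each pullback \eqref{pb}.
	\item For each pullback \eqref{pb}, the square of units
	\begin{equation}\label{unit-square}
	\begin{tikzcd}[column sep=large]
		\Id \ar[r,"u_g"] \ar[d,"u_f"'] & g_*g^* \ar[d,"g_*u_{f'}g^*"] \\
		f_*f^* \ar[r,"f_*u_{g'}f^*"'] & h_*h^*
	\end{tikzcd}
	\end{equation}
	is left adjointable in the $2$-category $\tEnd(F(Z))$.
\end{enumerate}
\end{prop}

\begin{proof}
View $F$ as a functor $\cX \to \tA^\circ$.
By Lemma~\ref{symmetry}, extending $F$ along $\cX^\op \to \Spanth(\cX)$ amounts to extending this functor along $\cX \to \Spanth(\cX)$.
So we may apply Theorem~\ref{univ} with $\tB = \tA^\circ$, and it remains to translate its conditions.

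Reversing $1$-morphisms exchanges left and right adjoints, and so does reversing $2$-morphisms.
Hence a right adjoint of $f^*$ in $\tA^\circ$ is a right adjoint $f_*$ in $\tA$, and its counit in $\tA^\circ$ is the unit $u_f\colon \Id \to f_*f^*$ in $\tA$.
The Beck--Chevalley map becomes $f^*g_* \to g'_*f'^*$, and the square of counits becomes \eqref{unit-square}.
Finally, $\tEnd_{\tA^\circ}(F(Z)) = \tEnd_{\tA}(F(Z))^{1\text{-}\op}$.
Only one level is reversed here, so right adjointability turns into left adjointability.
\end{proof}

\subsection{The Unit Maps}

We now specialize to $F(X) = \tCatK^X$.
The first condition of Proposition~\ref{univ-dual} is the usual base change for right Kan extensions.

\begin{lem}\label{kan}
For every map of spaces $f\colon X \to Z$, the $2$-functor $f^*\colon \tCatK^Z \to \tCatK^X$ has a right adjoint $f_*$.
For every pullback \eqref{pb} of spaces, the map $f^*g_* \to g'_*f'^*$ is invertible.
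\end{lem}

\begin{proof}
The limit in $\Cat$ of a diagram in $\CatK$ has $\cK$-indexed colimits, formed componentwise.
It is therefore also a limit in $\CatK$, and it is preserved by $\Fun_\cK(\DD,-)$ for every $\DD$.
In particular, on underlying categories $f^*$ has a right adjoint, given by $(f_*\CC_\bullet)_z = \lim_{x \in X_z} \CC_x$.
Its counit induces equivalences of hom-categories
\[
	\Hom(\DD_\bullet, f_*\CC_\bullet)
	\simeq \lim_{z \in Z} \lim_{x \in X_z} \Fun_\cK(\DD_z,\CC_x)
	\simeq \lim_{x \in X} \Fun_\cK(\DD_{f(x)},\CC_x)
	\simeq \Hom(f^*\DD_\bullet,\CC_\bullet),
\]
so this is an adjunction of $2$-categories.
At a point $x \in X$, the Beck--Chevalley map is the map of limits induced by the equivalence of fibers $P_x \simeq Y_{f(x)}$.
\end{proof}

Next we compute the square of units, including the homotopy which makes it commute.

\begin{lem}\label{units}
For a pullback \eqref{pb} of spaces, the value of \eqref{unit-square} at $\CC_\bullet \in \CatK^Z$ and $z \in Z$ is, naturally in $\CC_\bullet$, the square of restriction functors
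\[\begin{tikzcd}
	\CC_z \ar[r] \ar[d] & \CC_z^{Y_z} \ar[d] \\
	\CC_z^{X_z} \ar[r] & \CC_z^{X_z \times Y_z}.
\end{tikzcd}\]
In particular, $u_f$ is given by the diagonal functors $\CC_z \to \CC_z^{X_z}$.
\end{lem}

\begin{proof}
For $w\colon W \to Z$, let $\CC_\bullet^{W/Z} \in \CatK^Z$ be the diagram $z \mapsto \CC_z^{W_z}$.
For every $\DD_\bullet \in \CatK^Z$ we have
\begin{align*}
	\Map(\DD_\bullet, w_*w^*\CC_\bullet)
	&\simeq \Map(w^*\DD_\bullet, w^*\CC_\bullet) \\
	&\simeq \lim_{z \in Z} \Map\bigl(W_z, \Map_{\CatK}(\DD_z,\CC_z)\bigr) \\
	&\simeq \Map(\DD_\bullet, \CC_\bullet^{W/Z}),
\end{align*}
naturally in $\CC_\bullet$ and $\DD_\bullet$.
The last two equivalences are also natural in $W \in \Spaces_{/Z}$, acting by restriction.
The first is the adjunction equivalence, and adjunction equivalences compose when adjunctions do.
It therefore carries \eqref{unit-square} to the square of restriction maps between the spaces $\Map(w^*\DD_\bullet,w^*\CC_\bullet)$ for $W = Z,X,Y,P$.
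By the Yoneda lemma, the value of \eqref{unit-square} at $\CC_\bullet$ is the image of \eqref{pb} under $W \mapsto \CC_\bullet^{W/Z}$.
Now evaluate at $z$ and use $P_z \simeq X_z \times Y_z$.
\end{proof}

The hypothesis $\cK_0 \subset \cK$ enters the proof of Theorem~\ref{thm-C} only through the following lemma.

\begin{lem}\label{diagonal}
For $A \in \cK_0$ and $F\colon \CC \to \DD$ in $\CatK$, the square
\[\begin{tikzcd}
	\CC \ar[r,"F"] \ar[d] & \DD \ar[d] \\
	\CC^A \ar[r,"F^A"'] & \DD^A,
\end{tikzcd}\]
whose vertical maps are the diagonals, is left adjointable in $\tCatK$.
\end{lem}

\begin{proof}
The diagonals have the left adjoints $\colim_A$ in $\tCat$.
Left adjoints preserve colimits, so these adjunctions lie in $\tCatK$.
The Beck--Chevalley map is the comparison $\colim_A \circ\, F^A \to F \circ \colim_A$, which is invertible as $F$ preserves $A$-indexed colimits.
\end{proof}

\subsection{Lifting to Iterated Spans}

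To assemble the fiberwise adjoints, we use a general criterion.

\begin{thm}[{\cite[Corollary 4.2.12]{AGH}}]\label{pointwise}
Let $\mathbf{I}$ and $\tB$ be $2$-categories.
A morphism $\alpha\colon S \to T$ in $\tFun(\mathbf{I},\tB)$ has a left adjoint if and only if, for every $1$-morphism $i \to j$ of $\mathbf{I}$, the naturality square with vertical maps $\alpha_i$ and $\alpha_j$ is left adjointable.
\end{thm}

\begin{prop}\label{unit-adj}
For $f\colon X \to Z$ in $\cK_0$, the unit $u_f\colon \Id \to f_*f^*$ has a left adjoint in $\tEnd(\tCatK^Z)$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{pointwise} to
\[
	\tEnd(\tCatK^Z) \simeq \tFun(Z \times \tCatK^Z, \tCatK).
\]
As $Z$ is a space, each $1$-morphism of $Z \times \tCatK^Z$ is isomorphic to one of the form $(\mathrm{id}_z, F_\bullet)$.
By Lemma~\ref{units}, the corresponding naturality square is the square of Lemma~\ref{diagonal} for $A = X_z$ and $F = F_z$.
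\end{proof}

\begin{thm}\label{main-thm}
The functor $\tCatK^{(-)}\colon \cK_0^\op \to \tCat_2$ extends uniquely to a $3$-functor $\Spanth(\cK_0) \to \tCat_2$.
\end{thm}

\begin{proof}
We check the conditions of Proposition~\ref{univ-dual}.
The first is Lemma~\ref{kan}.

For the second, consider a pullback \eqref{pb} in $\cK_0$.
By Proposition~\ref{unit-adj}, $u_f$ and $u_{f'}$ have left adjoints.
Whiskering is a $2$-functor, so $g_*u_{f'}g^*$ has one too.
The Beck--Chevalley map of \eqref{unit-square} is thus defined.
It is a $2$-morphism in $\tFun(Z \times \tCatK^Z,\tCatK)$, so its invertibility may be tested at each object $(z,\CC_\bullet)$.
Evaluation is a $2$-functor and hence preserves Beck--Chevalley maps.
By Lemma~\ref{units}, the evaluated square is
\[\begin{tikzcd}
	\CC_z \ar[r] \ar[d] & \CC_z^{Y_z} \ar[d] \\
	\CC_z^{X_z} \ar[r] & (\CC_z^{Y_z})^{X_z}.
\end{tikzcd}\]
This is the square of Lemma~\ref{diagonal}, with $A = X_z$ and $F$ the diagonal $\CC_z \to \CC_z^{Y_z}$.
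\end{proof}

By uniqueness, this $3$-functor is the one constructed in \cite{BM}.

\subsection{Consequences}

Theorem~\ref{thm-A} follows from Theorem~\ref{main-thm}, because the spans $\pt \gets X = X$ and $X = X \to \pt$ are adjoint on both sides.
We give instead a direct deduction from Proposition~\ref{unit-adj}, by Lurie's argument \cite[Remark 3.4.22]{LurTFT}, since it also identifies the colimit cocone.

\begin{prop}\label{lim-colim}
Let $X \in \cK_0$ and let $p\colon X \to \pt$.
The counit $c\colon p^*p_* \to \Id$ has a left adjoint $c^{\LL}\colon \Id \to p^*p_*$, which is the unit of an adjunction $p_* \dashv p^*$.
Consequently, for every $\CC_\bullet\colon X \to \CatK$, the left adjoint of the limit cone is a colimit cocone, and
\[
	\colim_X \CC_\bullet \simeq \lim_X \CC_\bullet
\]
naturally in $\CC_\bullet$.
\end{prop}

\begin{proof}
Let $\pi_1,\pi_2\colon X \times X \to X$ be the projections and $\Delta\colon X \to X \times X$ the diagonal.
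These are maps in $\cK_0$.
Consider the composite
\[
	p^*p_* \xrightarrow{\ \sim\ } \pi_{1*}\pi_2^*
	\xrightarrow{\ \pi_{1*}u_\Delta\pi_2^*\ } \pi_{1*}\Delta_*\Delta^*\pi_2^* \simeq \Id,
\]
where the first map is the equivalence of Lemma~\ref{kan}.
It is the Beck--Chevalley map of the square $p\pi_1 \simeq p\pi_2$ precomposed with $\Delta$, that is, of the square $p \circ \mathrm{id}_X = p \circ \mathrm{id}_X$.
Hence it is $c$.
By Proposition~\ref{unit-adj} applied to $\Delta$, it follows that $c$ has a left adjoint.
By the same proposition applied to $p$, so does the unit $u\colon \Id \to p_*p^*$.

The triangle identities of $p^* \dashv p_*$ read
\[
	(p_*c) \circ (up_*) \simeq \mathrm{id}_{p_*},
	\qquad
	(cp^*) \circ (p^*u) \simeq \mathrm{id}_{p^*}.
\]
Passing to left adjoints commutes with whiskering and reverses composition, so
\[
	(u^{\LL}p_*) \circ (p_*c^{\LL}) \simeq \mathrm{id}_{p_*},
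	\qquad
	(p^*u^{\LL}) \circ (c^{\LL}p^*) \simeq \mathrm{id}_{p^*}.
\]
These are the triangle identities of an adjunction $p_* \dashv p^*$ with unit $c^{\LL}$ and counit $u^{\LL}$.
\end{proof}

Finally, let $\CC \in \CatK$.
For a map $f\colon X \to Y$ in $\cK_0$, the restriction $\CC^Y \to \CC^X$ has a left adjoint $f_!$, given by colimits over the fibers of $f$.
Passing to left adjoints in $\CC^{(-)}$ thus gives a functor $\CC^{(-),\LL}\colon \cK_0 \to \CatK$.

\begin{prop}\label{constant}
There is a canonical equivalence $\CC[-] \simeq \CC^{(-),\LL}$ of functors $\cK_0 \to \CatK$.
\end{prop}

\begin{proof}
The functor $\CC[-]$ is left Kan extended from $\{\pt\} \subset \cK_0$, so the identity of $\CC$ extends to a natural transformation $\CC[-] \to \CC^{(-),\LL}$.
Its component at $X$ is induced by the cocone $(x_!\colon \CC \to \CC^X)_{x \in X}$, the image of the tautological cocone $(x\colon \pt \to X)_{x \in X}$.
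We must show that this is a colimit cocone.

The functor $\CC^{(-)}$ takes the tautological cocone to the limit cone $(x^*\colon \CC^X \to \CC)_{x \in X}$.
The latter is a morphism in $\tCat^X \simeq \tCat_{/X}$, classified by a cartesian fibration over $X \times [1]$.
Passing to left adjoints means taking cocartesian transport in this same fibration, which produces the left adjoint relative to $X$ (see \cite[\S7.3.2]{HA}).
So our cocone is the left adjoint of the limit cone in $\tCat^X$, and Proposition~\ref{lim-colim} applies.
\end{proof}

\begin{remark}
Harpaz's theorem is the case of Proposition~\ref{lim-colim} where $\cK = \cK_0$ consists of the $m$-finite spaces.
For Lurie's, work in a larger universe, with $\cK_0$ all small spaces and $\cK$ all small categories.
Then $\PrL$ is a full subcategory of $\CatK$ closed under small limits \cite[Proposition 5.5.3.13]{HTT}, so it contains the colimit cocones produced above.
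\end{remark}

\end{document}
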